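\documentclass[10pt]{article}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,microtype}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal Fairness from Ordinal Ballots in\\ Committee Elections and Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents rank indivisible projects, and a voting rule funds some of them within a budget. The agents' preferences over \emph{sets} of projects stay hidden. We determine how close a single outcome can come to the core for all hidden preferences at once.

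If at most $k$ projects fit in the budget, the optimal approximation factor is $\ln k\pm O(\log\log k)$. The upper bound holds for a deterministic outcome, arbitrary costs, and any number of agents and projects. It covers all additive utilities consistent with the rankings, and more generally all responsive preferences. The lower bound holds already for equal costs and approval utilities. The same value is optimal for proportional fairness up to one project. This answers, for proportional fairness and the core, the question of Ebadian, Kahng, Peters and Shah about committee selection and participatory budgeting.

Both bounds are cases of one formula. If ballots have $d$ grades and deviations contain at most $t$ projects, the optimal factor is $\Lambda\pm O(\log(\Lambda+2))$, where $\Lambda=d(1-t^{-1/d})$. Our outcomes come with prices that certify their fairness and can be checked in polynomial time. A factor of $O(\Lambda+1)$ can be attained in expected polynomial time.
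\end{abstract}

\section{Introduction}

We study how to choose a committee, or a set of public projects, that is fair to every group of voters. The standard benchmark is the \emph{core}: no group should be able to buy, with its share of the budget, a set that all of its members prefer to the outcome. The core refers to preferences over sets. A ballot usually just ranks or grades individual projects. It does not say whether the voter would give up her first choice to get her next three.

\citet{EKPS24} measured the effect of this missing information when the budget is perfectly divisible among $m$ alternatives. They showed that rankings suffice to find a division that is $O(\log m)$-proportionally fair, and hence in the $O(\log m)$-core, for every consistent utility profile, and that this order is optimal. They proposed carrying the analysis over to other ballot formats, to committee selection, and to participatory budgeting with costs. We give one theorem that covers graded ballots, committees and budgeting, with the optimal leading constant.

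\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Ballots & Guarantee & Best possible factor & Polynomial time\\
\midrule
Rankings & core & $\ln k\pm O(\log\log k)$ & $O(\log k)$\\
Rankings & proportional fairness & $\ln k\pm O(\log\log k)$ & $O(\log k)$\\
Rankings & deviations of size $\le t$ & $\ln t\pm O(\log\log t)$ & $O(\log t)$\\
$d$ grades & deviations of size $\le t$ & $\Lambda\pm O(\log(\Lambda+2))$ & $O(\Lambda+1)$\\
\bottomrule
\end{tabular}
\caption{Our results for indivisible projects (Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:poly}). Here $k$ is the largest size of a feasible set, $t\le k$, and $\Lambda=d(1-t^{-1/d})$.}
\label{tab:results}
\end{table}

Normalize the budget to $1$, and let $k$ be the largest number of projects that fit in it. For ranked ballots, we show that there is a feasible set $W$ with the following property. For every set $T$ of cost $c(T)$, all but a fraction
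\[
\bigl(\ln k+O(\log\log k)\bigr)\cdot c(T)
\]
of the agents can match each project of $T$ to a different project of $W$ that they rank at least as high. None of these agents prefers $T$, however she trades quality against quantity. The guarantee needs no lottery over outcomes and no slack in the utilities. Up to the lower-order term, $\ln k$ cannot be improved, even for committees.

The general formula in Table~\ref{tab:results} shows where the logarithm comes from. With approval ballots ($d=1$), or with deviations to a single project ($t=1$), the loss is constant. It grows only when ballots are fine and deviations are large, because a deviation can then appeal to agents at many different depths of their ballots.

The proof gives every agent a personal price for every project. The price is roughly the reciprocal of the amount she receives from projects that are at least as good. Indivisibility raises two difficulties. First, a project can be bought only once, so a popular project may attract prices far above its cost. A deviation can include such projects at their true cost. We give each of them a discount, and let the same discount determine how much the project counts toward what agents receive. Second, rounding must serve an agent at every depth of her ballot simultaneously. We add a margin to the prices that absorbs rounding errors at all depths, and whose total cost is of lower order.

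Our results have limits. The constants in the additive error are large, so for $t=1$ or $d=1$ the known specialized bounds are better. In particular, we do not settle the best constant for stable committees. The optimal leading constant comes from a fixed-point theorem, and our efficient algorithm loses a constant factor.

\subsection{Related Work}

The closest work is that of \citet{EKPS24}. We take from it the worst-case view of the core and of proportional fairness, the reciprocal-mass expression with its telescoping bound, and the geometrically layered profile that underlies our lower bound. Their outcomes are distributions, and their upper and lower bounds differ by a constant factor. \citet{BNPS21} study the distortion of utilitarian welfare in participatory budgeting. \citet{AL21} give proportionality axioms for budgeting with ordinal ballots, which protect groups that agree on their top projects. We protect arbitrary groups.

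When preferences over sets are known, much more can be achieved. \citet{JMW20}, building on the stable lotteries of \citet{CJMW20}, obtain a $32$-approximation of the core for all monotone preferences. We use their device of recursing on unserved agents with a shrinking budget. Approximations in terms of utility are given by \citet{FMS18}, \citet{PPS21} and \citet{MSWW22}. \citet{BGP26} show that the exact core is nonempty in approval-based committee elections. In all of these results the outcome depends on the true preferences.

Rankings do determine preferences if each agent cares only about her best project, and it is then enough to consider $t=1$. For committees in this model the factor is at most $4.911$ \citep{SNL26}; see the exposition by \citet{CRW26}. That line of work uses equilibria in which payoffs depend on a candidate's rank within a lottery. These are the activation functions of \citet{CLRVW25} and the ordinal Lindahl equilibria of \citet{SNL26} and \citet{SN26}. Our fixed point belongs to the same family. Lindahl equilibria with funding caps have been studied for known utilities by \citet{KP25}, and prices as explanations of outcomes by \citet{PPSS21}. What is new here is one price system that works for all consistent preferences, including deviations that overlap the outcome, together with a rounding analysis that keeps the leading constant.

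\section{Preliminaries}

For a vector $x$ indexed by projects and a set $S$, write $x(S)=\sum_{a\in S}x_a$.

\paragraph{Projects.} There is a set $N$ of $n$ agents and a set $A$ of $m$ projects. Project $a$ has cost $c_a>0$. A set $W\subseteq A$ is \emph{feasible} if $c(W)\le1$. Let $k\ge1$ be the largest size of a feasible set. In a \emph{committee election}, all costs equal $1/k$.

\paragraph{Ballots.} A \emph{$d$-grade ballot} of agent $i$ is a chain $P_{i,1}\subseteq\dots\subseteq P_{i,d}\subseteq A$, whose members we call her \emph{top sets}. The set $P_{i,j}$ contains the projects in her $j$ best grades. Projects in $P_{i,d}$ are \emph{acceptable} to her. For an acceptable $a$, let $h_i(a)$ be her smallest top set containing $a$. An approval ballot has $d=1$. A \emph{ranking} has $d=m$ and $|P_{i,j}|=j$.

\paragraph{Hidden preferences.} An additive utility function is \emph{consistent} with the ballot if $u_i(S)=\sum_j\beta_j|S\cap P_{i,j}|$ for some $\beta_j\ge0$. For rankings, this says that values are nonnegative and weakly decrease along the ranking. We say that $i$ \emph{may prefer} $T$ to $W$ if
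\[
|T\cap P|>|W\cap P|\quad\text{for some top set $P$ of $i$.}
\]
This holds exactly when some consistent additive utility has $u_i(T)>u_i(W)$; the approval utility $|S\cap P|$ is a witness. If it fails, then for every $r$ the $r$-th best acceptable project in $T$ is no better than the $r$-th best in $W$. So $W$ is then at least as good as $T$ under every \emph{responsive} preference, meaning one that ignores unacceptable projects and weakly improves when a project is added or is replaced by one graded at least as high.

\begin{example}
An agent with ranking $a\succ b\succ c\succ d\succ e$ may prefer $\{a\}$ to $W=\{b,c\}$. She may also prefer $\{b,d,e\}$, which keeps part of $W$. She cannot prefer $\{b,d\}$.
\end{example}

\subsection{Core}

\begin{definition}
A feasible set $W$ is \emph{$(\alpha,t)$-stable} if, for every $T\subseteq A$ with $|T|\le t$, at most $\alpha\,c(T)\,n$ agents may prefer $T$ to $W$. It is in the \emph{universal $\alpha$-core} if this holds for all $T\subseteq A$.
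\end{definition}

For $\alpha\ge1$, the universal $\alpha$-core coincides with $(\alpha,k)$-stability, since larger sets cost more than $1$. As in \citet{JMW20}, the factor $\alpha$ reduces the budget of a deviating group. For divisible budgets and linear utilities, reducing the budget is the same as scaling the utilities, which is how \citet{EKPS24} state their definition.

\subsection{Proportional Fairness}

A deterministic outcome may have to give some agents utility zero. As is usual for indivisible goods \citep{FMS18,PPS21}, we therefore measure proportional fairness up to one project. Let $u_i^+(W)=\max_{a\in A}u_i(W\cup\{a\})$, and read $0/0$ as $0$.

\begin{definition}
For additive utilities $\vec u$, let
\[
\PF(W,\vec u)=\max_{T\text{ feasible}}\ \frac1n\sum_{i\in N}\frac{u_i(T)}{u_i^+(W)}.
\]
The distortion $\D^{\PF}(W)$ is the supremum of $\PF(W,\vec u)$ over all $\vec u$ consistent with the ballots.
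\end{definition}

Suppose $\D^{\PF}(W)\le\alpha$ and $T$ is feasible. By the AM--GM inequality, the Nash welfare $(\prod_iu_i(T))^{1/n}$ is at most $\alpha(\prod_iu_i^+(W))^{1/n}$. Also, no nonempty group $S$ satisfies $\frac{|S|}{n}u_i(T)>\alpha u_i^+(W)$ for all $i\in S$, as its terms alone would sum to more than $\alpha n$.

\subsection{Two Tools}

For $y\ge1$, define $\Lambda_d(y)=d(1-y^{-1/d})$. This function increases in $y$, is at most $\min\{d,\ln y\}$, and tends to $\ln y$ as $d\to\infty$. For $y,z\ge1$,
\begin{equation}\label{eq:subadd}
\Lambda_d(yz)=\Lambda_d(y)+y^{-1/d}\Lambda_d(z)\le\Lambda_d(y)+\ln z.
\end{equation}
Throughout, $t$ is a positive integer and $\Lambda=\Lambda_d(t)$.

Fix an agent $i$ and a nonnegative vector $\ell$. Put $s_0=0$ and $s_j=\ell(P_{i,j})$. Grouping projects by grade shows that, for any function $f$,
\begin{equation}\label{eq:spend}
\sum_{a\in P_{i,d}}\ell_a\,f\bigl(\ell(h_i(a))\bigr)=\sum_{j=1}^d(s_j-s_{j-1})f(s_j).
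\end{equation}

\begin{lemma}\label{lem:telescope}
If $0=s_0\le s_1\le\dots\le s_d$ and $0<y\le z$, then
\[
\sum_{j:\ y<s_j\le z}\frac{s_j-s_{j-1}}{s_j}\le1+\Lambda_d(z/y).
\]
\end{lemma}

\begin{proof}
The indices in the sum are consecutive, and the first term is at most $1$. The other terms have the form $1-\rho_j$, where the ratios $\rho_j=s_{j-1}/s_j$ have product at least $y/z$. Pad this list of ratios with ones to length $d$. By AM--GM, the padded list has sum at least $d(y/z)^{1/d}$.
\end{proof}

The second tool is the dependent rounding of \citet{Sri01} and \citet{GKPS06}, in a version with costs. We include the proof.

\begin{lemma}\label{lem:round}
Given $x\in[0,1]^A$, one can sample in polynomial time a set $W$ with the following properties.
\begin{enumerate}
\item[(a)] $W$ contains every $a$ with $x_a=1$, and $c(W)\le\sum_ac_ax_a+\max\{c_a:x_a>0\}$, where an empty maximum is $0$.
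\item[(b)] For all $v\in[0,1]^A$, $0\le\mu\le\sum_av_ax_a$ and $\varepsilon\in[0,1]$, we have $\Pr[v(W)\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
While two coordinates $a,b$ are fractional, consider the line through the current vector with direction $e_a/c_a-e_b/c_b$. Move to one of the two endpoints of its intersection with $[0,1]^A$, with probabilities that make the expected change zero. This preserves the cost and makes another coordinate integral. If one fractional coordinate remains at the end, round it up. This gives (a).

For (b), let $\Phi(x)=\prod_a\bigl(1-(1-e^{-\varepsilon v_a})x_a\bigr)$. Along each line used above, only two factors change, and they are affine with slopes of opposite signs. So $\Phi$ is concave along the line. It is also nonincreasing in every coordinate. Therefore
\[
\E e^{-\varepsilon v(W)}\le\Phi(x)\le\exp\Bigl(-(1-e^{-\varepsilon})\sum_av_ax_a\Bigr)\le e^{-(\varepsilon-\varepsilon^2/2)\mu},
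\]
where we used $1-e^{-\varepsilon v_a}\ge v_a(1-e^{-\varepsilon})$. Markov's inequality finishes the proof.
\end{proof}

\section{Price Certificates}

Both fairness notions will follow from a single system of personal prices.

\subsection{Supporting Prices}

\begin{definition}
A vector $p_i\in\mathbb R_{\ge0}^A$ \emph{supports} $W$ for agent $i$ if:
\begin{enumerate}
\item[(P1)] $p_i(T)\ge1$ for every $T$ with $|T|\le t$ that $i$ may prefer to $W$;
\item[(P2)] $p_i(a)\ge1/(1+|W\cap h_i(a)|)$ for every acceptable $a\notin W$ with $|W\cap h_i(a)|\le t$.
\end{enumerate}
An \emph{$(\alpha,t)$-certificate} for $W$ consists of a supporting vector for every agent such that $\sum_{i\in N}p_i(a)\le\alpha nc_a$ for all $a\in A$.
\end{definition}

A certificate can be checked in polynomial time. For (P1), take each top set $P$ with $w=|W\cap P|<\min\{t,|P|\}$, and check that the $w+1$ lowest prices in $P$ sum to at least $1$. Note also that if $p_i$ supports $W$, then it supports every superset of $W$.

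\begin{proposition}\label{prop:cert}
If a feasible set $W$ has an $(\alpha,t)$-certificate, then it is $(\alpha,t)$-stable. If $t=k$, then also $\D^{\PF}(W)\le\alpha+1$.
\end{proposition}

\begin{proof}
Let $|T|\le t$. By (P1), the number of agents who may prefer $T$ is at most $\sum_ip_i(T)\le\alpha nc(T)$.

Now let $t=k$, and let $\vec u$ be consistent with the ballots. If $a\notin W$ is acceptable to $i$, then every project in $h_i(a)$ is worth at least $u_i(a)$ to her. Hence $u_i^+(W)\ge(1+|W\cap h_i(a)|)\,u_i(a)$. Since $|W|\le k$, (P2) gives $u_i(a)\le p_i(a)u_i^+(W)$. The same holds for unacceptable projects, which are worth $0$. Thus $u_i(T)\le(1+p_i(T))\,u_i^+(W)$ for every $T$. For feasible $T$, the average of $p_i(T)$ over the agents is at most $\alpha$.
\end{proof}

\subsection{Serving Most Agents Suffices}

The next lemma is the recursion of \citet{JMW20}, stated for prices.

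\begin{lemma}\label{lem:iterate}
Let $K>0$ and $0<\beta<1$. Suppose that for every nonempty $N'\subseteq N$ and every $b\in(0,1]$ there are a set $W'$ and nonnegative price vectors $(p_i)_{i\in N'}$ such that:
\begin{enumerate}
\item[(i)] $c(W')\le b$;
\item[(ii)] $\sum_{i\in N'}p_i(a)\le K|N'|c_a/b$ for all $a\in A$;
\item[(iii)] $p_i$ supports $W'$ for all but at most $\beta^2|N'|$ agents $i\in N'$.
\end{enumerate}
Then some feasible set has a $(K/(1-\beta)^2,\,t)$-certificate.
\end{lemma}

\begin{proof}
Start with $N_0=N$. In round $j=0,1,\dots$, apply the hypothesis to $N_j$ with budget $b_j=(1-\beta)\beta^j$. Agents whose prices support the resulting set keep these prices, and the others form $N_{j+1}$. Since $|N_j|\le\beta^{2j}n$, the process ends.

Let $W$ be the union of the chosen sets. It costs at most $\sum_jb_j\le1$, and every agent's final prices support it. The total price of project $a$ is at most
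\[
\sum_{j\ge0}\frac{K\beta^{2j}nc_a}{(1-\beta)\beta^j}=\frac{K}{(1-\beta)^2}\,nc_a.\qedhere
\]
\end{proof}

\section{The Optimal Approximation}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
For all costs, every profile of $d$-grade ballots and every $t\ge1$, some feasible set has an $(\alpha,t)$-certificate with
\[
\alpha=\Lambda+144\ln(\Lambda+2)+444,\qquad\Lambda=d(1-t^{-1/d}).
\]
\end{theorem}

\begin{proof}
Set
\[
L=\lceil16\ln(\Lambda+2)\rceil+48,\qquad I=\Lambda+6L,\qquad\beta=\frac1{4(\Lambda+2)}.
\]
Note that $L\ge60$. We verify the hypothesis of Lemma~\ref{lem:iterate} with $K=I+1$. Fix $N'$ and $b$.

\paragraph{The price function.} For $s>0$, let
\[
\delta(s)=L^{5/4}s^{-1/4},\qquad\psi(s)=\frac{s}{1+\delta(s)},
\]
and let $\psi(0)=0$. One should think of $\psi(s)$ as the part of a fractional amount $s$ that safely survives rounding. We have
\begin{equation}\label{eq:psi}
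\frac1{\psi(s)}=\frac1s+\Bigl(\frac Ls\Bigr)^{5/4},\qquad
\psi'(s)=\frac{1+\frac54\delta(s)}{(1+\delta(s))^2}\in(0,1].
\end{equation}
Put $S=2t+L^5$, and define
\[
g(s)=\frac{\min\{1,\max\{0,S+1-s\}\}}{\max\{1,\psi(s)\}}.
\]
The function $g$ is continuous and nonincreasing, with values in $[0,1]$. If $s>S$, then $\delta(s)<1$ and so $\psi(s)>S/2>t+1$. Consequently,
\begin{equation}\label{eq:cutoff}
g(s)=\frac1{\max\{1,\psi(s)\}}\quad\text{whenever }\psi(s)\le t+1.
\end{equation}

For $\ell\in[0,1]^A$, let $g_i(a;\ell)=g(\ell(h_i(a)))$ if $a$ is acceptable to $i$, and $g_i(a;\ell)=0$ otherwise. We claim that
\begin{equation}\label{eq:I}
\sum_{a\in A}\ell_a\,g_i(a;\ell)\le I\quad\text{for all $i$ and $\ell$.}
\end{equation}
By \eqref{eq:psi},
\[
g(s)\le\min\{1,(L/s)^{5/4}\}+\tfrac1s\,\mathbf 1[L<s\le S+1].
\]
Apply \eqref{eq:spend} to each summand. The first is nonincreasing, so it contributes at most its integral over $[0,\infty)$, which is $5L$. For the second, note that $(S+1)/L\le tL^5$. By Lemma~\ref{lem:telescope} and \eqref{eq:subadd}, it contributes at most $1+\Lambda+5\ln L\le\Lambda+L$. This proves \eqref{eq:I}.

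\paragraph{A fixed point with discounts.} Let $\lambda=(I+1)|N'|/b$ and
\[
\pi_a(\ell)=\frac1{\lambda c_a}\sum_{i\in N'}g_i(a;\ell).
\]
The map that replaces each coordinate $\ell_a$ by
\[
\min\Bigl\{\max\{0,\ \ell_a+\pi_a(\ell)-1\},\ \frac1{\max\{1,\pi_a(\ell)\}}\Bigr\}
\]
is continuous from $[0,1]^A$ to itself. By Brouwer's theorem it has a fixed point $\ell$. Write $\pi_a=\pi_a(\ell)$. At the fixed point, $\pi_a<1$ implies $\ell_a=0$, and $\pi_a>1$ implies $\ell_a=1/\pi_a$.

Define a fractional outcome $x$, discount factors $\omega$ and prices $p_i$ by
\[
x_a=\ell_a\pi_a,\qquad\omega_a=\frac1{\max\{1,\pi_a\}},\qquad p_i(a)=\omega_a\,g_i(a;\ell).
\]
Checking the cases $\pi_a<1$, $\pi_a=1$ and $\pi_a>1$ gives
\begin{equation}\label{eq:fixed}
x_a\in[0,1],\qquad\omega_ax_a=\ell_a,\qquad\omega_a<1\ \Rightarrow\ x_a=1.
\end{equation}
Moreover $\sum_{i\in N'}p_i(a)=\omega_a\pi_a\lambda c_a\le\lambda c_a$, which is condition (ii).

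\paragraph{Rounding.} Sample $W$ from $x$ by Lemma~\ref{lem:round}. By \eqref{eq:I},
\[
\sum_ac_ax_a=\frac1\lambda\sum_{i\in N'}\sum_a\ell_ag_i(a;\ell)\le\frac{I|N'|}{\lambda}.
\]
If $x_a>0$, then $\pi_a\ge1$, and since $g\le1$ we get $c_a\le|N'|/\lambda$. So we always have $c(W)\le(I+1)|N'|/\lambda=b$, which is condition (i).

Call agent $i$ \emph{served} if every one of her top sets $P$ satisfies
\begin{equation}\label{eq:served}
1+\omega(W\cap P)\ge\psi(\ell(P)).
\end{equation}
We show that each agent is served with probability at least $1-\beta^2$. For an integer $r\ge L$, let $Q_r$ be her smallest top set with $\ell(Q_r)\ge r$, if one exists. It suffices that $\omega(W\cap Q_r)\ge\psi(r)$ for all these $r$. Indeed, if $\ell(P)\le L$, then $\psi(\ell(P))\le1$ by \eqref{eq:psi}. Otherwise take $r=\lfloor\ell(P)\rfloor$. Then $Q_r\subseteq P$, and $\psi(\ell(P))\le\psi(r)+1$ because $\psi'\le1$.

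By \eqref{eq:fixed}, $\sum_{a\in Q_r}\omega_ax_a\ge r$. Apply Lemma~\ref{lem:round}(b) to the restriction of $\omega$ to $Q_r$, with $\mu=r$ and $\varepsilon=\delta(r)/(1+\delta(r))\ge\frac12\min\{1,\delta(r)\}$. This gives
\[
\Pr[\omega(W\cap Q_r)<\psi(r)]\le\exp\bigl(-\tfrac18\min\{r,L^{5/2}r^{1/2}\}\bigr)\le e^{-\sqrt{Lr}/8}.
\]
Summing over $r\ge L$, the probability that she is not served is at most
\[
e^{-L/8}+\int_L^\infty e^{-\sqrt{Lr}/8}\,dr
=\Bigl(17+\frac{128}{L}\Bigr)e^{-L/8}
\le\frac{20e^{-6}}{(\Lambda+2)^2}\le\beta^2.
\]
Fix a realization $W$ in which at most $\beta^2|N'|$ agents are not served.

\paragraph{Served agents are supported.} Let $i$ be served, and let $P$ be one of her top sets with $|W\cap P|\le t$. As $\omega\le1$, \eqref{eq:served} gives $\psi(\ell(P))\le t+1$. Every $a\in P$ has $h_i(a)\subseteq P$. So \eqref{eq:cutoff} and \eqref{eq:served} yield
\begin{equation}\label{eq:price}
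p_i(a)\ge\omega_a\,g(\ell(P))\ge\frac{\omega_a}{1+\omega(W\cap P)}\quad\text{for all }a\in P.
\end{equation}
By \eqref{eq:fixed} and Lemma~\ref{lem:round}(a), every project outside $W$ has $\omega_a=1$. Taking $P=h_i(a)$ in \eqref{eq:price} proves (P2).

For (P1), suppose $|T|\le t$ and $|T\cap P|>|W\cap P|$. Then \eqref{eq:price} applies to $P$. Since only projects in $W$ are discounted,
\[
\omega(T\cap P)-\omega(W\cap P)
=|(T\setminus W)\cap P|-\omega\bigl((W\setminus T)\cap P\bigr)
\ge|T\cap P|-|W\cap P|\ge1.
\]
Summing \eqref{eq:price} over $T\cap P$ gives $p_i(T)\ge1$. This establishes condition (iii).

\paragraph{The final factor.} Since $\beta\le1/8$, we have $(1-\beta)^{-2}\le1+4\beta$. Lemma~\ref{lem:iterate} therefore gives a certificate with factor at most
\[
(\Lambda+6L+1)\Bigl(1+\frac1{\Lambda+2}\Bigr)\le\Lambda+9L+3\le\Lambda+144\ln(\Lambda+2)+444.\qedhere
\]
\end{proof}

Take $t=k$, and use $\Lambda\le\ln k$ and Proposition~\ref{prop:cert}.

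\begin{corollary}\label{cor:rankings}
For all costs and every profile of rankings, there is a feasible set $W$ in the universal $\alpha$-core with $\D^{\PF}(W)\le\alpha$, where $\alpha=\ln k+O(\log\log(k+2))$.
\end{corollary}

At the cost of a factor $4$, the committee size need not be known in advance.

\begin{corollary}
Every profile of rankings admits an ordering of the candidates such that, for every $k\le m$, the first $k$ candidates form a committee in the universal $(4\ln k+O(\log\log(k+2)))$-core.
\end{corollary}

\begin{proof}
Let $W_j$ be the committee from Corollary~\ref{cor:rankings} for size $2^j\le m$, and let $\alpha_j$ be its factor. List $W_0,W_1,\dots$ in turn, skipping repetitions, and then the remaining candidates. Given $k$, take the largest $j$ with $2^{j+1}-1\le k$. The first $k$ candidates include $W_j$, and $k/4<2^j\le k$. So at most $\alpha_j|T|n/2^j\le4\alpha_j|T|n/k$ agents may prefer a given set $T$.
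\end{proof}

\subsection{Lower Bounds}

We now show that the leading term in Theorem~\ref{thm:upper} is exact. The profile of \citet{EKPS24} has layers whose popularity doubles from one to the next. We use an arbitrary ratio and random top sets. This gives the right constant and lets a set of whole projects appeal to almost all agents in a group.

\begin{theorem}\label{thm:lower}
Let $t\le k$, suppose $\Lambda=d(1-t^{-1/d})>30$, and let $\alpha<\Lambda-4\ln\Lambda-8$. There is a committee election with $k$ seats and $d$-grade ballots in which no feasible set is $(\alpha,t)$-stable. If $t=k$, then in addition every feasible set $W$ has $\D^{\PF}(W)>\alpha$. The same statements hold for rankings, with $\Lambda=\ln t$.
\end{theorem}

\begin{proof}
Since $t\ge e^\Lambda>\Lambda^4$, the number $q=(\Lambda^4/t)^{1/d}$ is less than $1$. Let $\Lambda'=d(1-q)$. By \eqref{eq:subadd},
\[
16\le\Lambda-4\ln\Lambda\le\Lambda'\le\Lambda.
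\]
Let $G=\lceil k/t\rceil$ and $\kappa=k/G$, so that $t/2\le\kappa\le t$.

\paragraph{The profile.} There are $G$ equally large groups of agents. Each group has its own $d$ layers of $2k$ candidates each. An agent marks every candidate in layer $j$ of her group independently with probability $\sigma_j=q^{d-j}\ge\Lambda^4/t$. Her top set $P_{i,j}$ consists of the marked candidates in layers $1,\dots,j$.

This defines a distribution over finitely many ballots. There are finitely many committees, and the inequalities we need are strict. So it is enough to prove them for this distribution and then approximate it by a finite profile.

\paragraph{A neglected layer.} Let $|W|\le k$. Choose a group whose layers contain at most $\kappa$ members of $W$, say $w_l$ in layer $l$. For a random agent $i$ of this group,
\[
\sum_{j=1}^d\frac{\E|W\cap P_{i,j}|}{\sigma_j}=\sum_{l=1}^dw_l\sum_{j=l}^dq^{j-l}\le\frac\kappa{1-q}.
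\]
So there is a layer $j$ for which $Y=|W\cap P_{i,j}|$ satisfies
\[
\E Y\le\mu:=\frac{\sigma_j\kappa}{\Lambda'},\qquad\text{where}\qquad\frac{\kappa}{\Lambda'}\ge\mu\ge\frac{\Lambda^3}2.
\]

\paragraph{Core lower bound.} Let $T$ consist of $r=\lceil(1+1/\Lambda)\kappa/\Lambda'\rceil$ candidates from this layer that are not in $W$. The last display gives $r\le(1+2/\Lambda)\kappa/\Lambda'\le t$, so such a set exists. Put $X=|T\cap P_{i,j}|$. Then $(1+1/\Lambda)\mu\le\E X\le2\mu$.

The variables $X$ and $Y$ are sums of disjoint families of independent indicators. Thus $X-Y$ has mean at least $\mu/\Lambda$ and variance at most $3\mu$. By Chebyshev's inequality,
\[
\Pr[X\le Y]\le\frac{3\Lambda^2}\mu\le\frac6\Lambda.
\]
Hence at least a fraction $(1-6/\Lambda)/G$ of all agents may prefer $T$, while $c(T)=r/(G\kappa)$. The ratio of these two quantities is
\[
\Bigl(1-\frac6\Lambda\Bigr)\frac\kappa r\ge\Lambda'\,\frac{1-6/\Lambda}{1+2/\Lambda}\ge\Lambda'-8>\alpha.
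\]

\paragraph{Proportional fairness lower bound.} If $t=k$, then $G=1$ and $\kappa=k$. Now let $T$ consist of $k$ candidates from layer $j$ outside $W$, and give each agent the utility $u_i(S)=|S\cap P_{i,j}|$. Then $u_i^+(W)\le1+Y$, and $u_i(T)$ is independent of $Y$ with mean $k\sigma_j=\Lambda'\mu$. By Jensen's inequality,
\[
\PF(W,\vec u)\ge\frac{\Lambda'\mu}{1+\mu}\ge\Lambda'-1>\alpha.
\]

\paragraph{Rankings.} Since $\Lambda_d(t)\to\ln t$, we can choose $d$ so large that the hypotheses hold for $\Lambda_d(t)$. Refine each ballot above to a ranking that has all its top sets as prefixes. The deviations and utility functions used in the proof remain valid.
\end{proof}

\subsection{Computation}

To avoid the fixed point we use multiplicative weights, with the following standard guarantee \citep[Theorem~2.2]{CBL06}. Suppose there are at most $m$ experts and $M$ steps. In step $\tau$ the algorithm chooses a distribution $z^\tau$ over the experts and then sees gains $R^\tau_a\in[0,m]$, which may depend on $z^\tau$. Then every expert $a$ satisfies
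\begin{equation}\label{eq:hedge}
\frac1M\sum_\tau R_a^\tau\le\frac1M\sum_\tau\sum_{a'}z^\tau_{a'}R^\tau_{a'}+m\sqrt{\frac{\ln m}{2M}}.
\end{equation}

\begin{theorem}\label{thm:poly}
A feasible set and a $(192(\Lambda+4),t)$-certificate for it can be computed with an expected number of arithmetic operations that is polynomial in $n$, $m$ and $d$.
\end{theorem}

\begin{proof}
We implement the hypothesis of Lemma~\ref{lem:iterate} with $\beta=1/2$ and $K=48(\Lambda+4)$. The lemma then uses $O(\log(n+1))$ rounds. Fix $N'$ and $b$, and put $b'=b/16$. Call a project \emph{cheap} if $c_a\le b'/m$, \emph{expensive} if $c_a>b'$, and \emph{ordinary} otherwise. Let $f(s)=1/\max\{1,s\}$ for $s\le t+1$, and $f(s)=0$ for $s>t+1$.

\paragraph{Prices.} Run $M=m^3$ steps with the ordinary projects as experts. (If there are none, the definitions below need no $z^\tau$.) In step $\tau$, set $x^\tau_a=1$ for cheap projects, $x^\tau_a=0$ for expensive ones, and $x^\tau_a=\min\{1,b'z^\tau_a/c_a\}$ for ordinary ones. Call $a$ \emph{open} in this step if $x^\tau_a<1$. Let $\ell^\tau_a=x^\tau_a$ if $a$ is open, and $\ell^\tau_a=0$ otherwise. Let $p^\tau_i(a)=f(\ell^\tau(h_i(a)))$ if $a$ is open and acceptable to $i$, and $p_i^\tau(a)=0$ otherwise. An ordinary project receives the gain
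\[
R^\tau_a=\frac{b'}{|N'|c_a}\sum_{i\in N'}p^\tau_i(a)\in[0,m].
\]
By \eqref{eq:spend}, Lemma~\ref{lem:telescope} and \eqref{eq:subadd},
\[
\sum_az^\tau_aR^\tau_a=\frac1{|N'|}\sum_{i\in N'}\sum_a\ell^\tau_ap^\tau_i(a)\le2+\Lambda_d(t+1)\le\Lambda+3.
\]
So by \eqref{eq:hedge}, every ordinary project has average gain at most $\Lambda+4$.

Set $p_i(a)=3$ for expensive projects and $p_i(a)=\frac3M\sum_\tau p_i^\tau(a)$ for all others. Then $\sum_{i\in N'}p_i(a)\le3(\Lambda+4)|N'|c_a/b'$ for every $a$, which is condition (ii). Also, $p_i(a)\ge\frac3M\sum_\tau p_i^\tau(a)$ for every $a$.

\paragraph{Rounding.} Let $\bar x$ be the average of the vectors $x^\tau$, and let $F=\{a:\bar x_a\ge1/14\}$. Sample $W\supseteq F$ by applying Lemma~\ref{lem:round} to the vector $(\min\{1,14\bar x_a\})_{a\in A}$. In this vector, cheap projects cost at most $b'$ in total, ordinary projects cost at most $14b'$, and expensive projects have value $0$. Thus $c(W)\le16b'=b$, which is condition (i).

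For a top set $P$, write $\sigma(P)=\bar x(P\setminus F)$. Call an agent \emph{served} if $|(W\setminus F)\cap P|\ge\lfloor2\sigma(P)\rfloor$ for all her top sets. For each integer $r\ge1$, consider her smallest top set with $2\sigma(P)\ge r$, if one exists. Lemma~\ref{lem:round}(b), with $\mu=7r$ and $\varepsilon=6/7$, shows that it contains fewer than $r$ projects of $W\setminus F$ with probability at most $e^{-18r/7}$. These bounds sum to less than $1/8$. So with probability at least $1/2$, at most a quarter of $N'$ is not served. We resample until this happens.

\paragraph{Served agents are supported.} Let $i$ be served, let $P$ be one of her top sets, and suppose $w=|W\cap P|\le t$. Then $|F\cap P|+2\sigma(P)<w+1$. By Markov's inequality, $x^\tau(P\setminus F)\le2\sigma(P)$ in at least half of the steps. In each such step,
\begin{equation}\label{eq:half}
|\{a\in P:a\text{ is not open}\}|+\ell^\tau(P)=x^\tau(P)<w+1,
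\end{equation}
and every open $a\in P$ has $p_i^\tau(a)\ge1/\max\{1,\ell^\tau(P)\}$.

If $|T\cap P|\ge w+1$, then by \eqref{eq:half} the number of open projects in $T\cap P$ is an integer greater than $\ell^\tau(P)$. Hence $p^\tau_i(T)\ge1$ in at least half of the steps, and (P1) follows.

If $a\notin W$ and $P=h_i(a)$, then $\bar x_a<1/14$, so $a$ is open in more than $13/14$ of the steps. In at least $3/7$ of the steps, $a$ is open and \eqref{eq:half} holds, and so $p^\tau_i(a)\ge1/(w+1)$. This gives (P2), and condition (iii) is established.
\end{proof}

\section{Discussion}

When preferences over sets are known, the core can be approximated within a constant. We have shown that knowing only rankings of projects raises the optimal factor to $\ln k\pm O(\log\log k)$, and that unequal costs affect at most the lower-order term. The formula $d(1-t^{-1/d})$ describes the transition between the constant and the logarithmic regime.

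Several questions remain. We do not know whether the optimal leading constant can be attained in polynomial time, or whether the additive $O(\log\log k)$ gap can be reduced to a constant. Our ballots order projects by value. Ballots that order them by value for money would need a different rounding argument, since a single costly project can then dominate a top set. Finally, although the certificates are easy to verify, the rules that produce them are not simple. It would be useful to find a sequential rule with a comparable guarantee.

\end{document}
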